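# A short proof of the tower bounds for Leeb's canonisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leeb's theorem says that every linear ordering of the $k$-subsets of a sufficiently large set of integers is canonical on some $n$-element subset. Reiher, Rödl, Sales, Sames and Schacht proved that, for fixed $k\ge2$, the required size is $k$ times iterated exponential in a polynomial of $n$. We give short, self-contained proofs of both their upper and their lower bound. For the upper bound, their main technical lemma is replaced by one application of the classical Erdős–Rado lemma, to a colouring that records the binary logarithms of certain thresholds. For the lower bound, a halving argument removes the case analysis and gives a slightly better recursion.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$, and let $X^{(k)}$ be the family of $k$-subsets of $X$. We identify a finite set of integers with the increasing tuple of its elements. Put $t_0(x)=x$ and $t_{j+1}(x)=2^{t_j(x)}$.

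Let $\prec$ be a linear ordering of $[N]^{(k)}$. A set $X\subseteq[N]$ is *canonical* if, for all $A,B\subseteq X$ of equal size, the increasing bijection $A\to B$ preserves $\prec$ on $k$-subsets. It is *lexicographic* if there are signs $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$ and a permutation $\sigma$ of $[k]$ such that $\prec$ orders the sets $x\in X^{(k)}$ by the lexicographic order of the tuples
$$(\varepsilon_{\sigma(1)}x_{\sigma(1)},\dots,\varepsilon_{\sigma(k)}x_{\sigma(k)}).$$
Lexicographic sets are canonical, and so are subsets of canonical sets. The *Leeb number* $L^{(k)}(n)$ is the least $N$ such that every ordering of $[N]^{(k)}$ has a canonical $n$-set.

### Previous results

The finiteness of $L^{(k)}(n)$ is an unpublished theorem of Leeb. See [7] for its history and [5] for a recent application. The Erdős–Szekeres theorem [4] gives $L^{(1)}(n)=(n-1)^2+1$. For $k\ge2$, Reiher, Rödl, Sales, Sames and Schacht [7, Theorems 1.3 and 1.4] proved the following.

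- $L^{(k)}(n)\le t_k(n^{C_k})$ for a constant $C_k$.
- $L^{(2)}(n)>2^m$ if $n\ge4$ and some 2-colouring of $[m]^{(2)}$ has no monochromatic $(n-1)$-set.
- $L^{(k)}(4n+k)>2^{L^{(k-1)}(n)-1}$ for $n\ge k\ge3$.

With Erdős's random colourings [1], the last two statements give $L^{(2)}(n)\ge t_2(n/2)$ and $L^{(k)}(n)\ge t_k(c_kn)$ for large $n$, where $c_k>0$. As reported in [7], Conlon, Fox and Sudakov obtained the case $k=2$ independently in unpublished work. I know of no other proof of these bounds.

### Results

We prove all three statements from scratch, in the following form.

**Theorem 1.** *For every $k\ge2$ there is a constant $C$ such that, for all $n$ and all $N\ge t_k(Cn^{2k^2})$, every ordering of $[N]^{(k)}$ has a lexicographic $n$-set. In particular, $L^{(k)}(n)\le t_k(n^{C_k})$ for some constant $C_k$ and all $n$.*

**Theorem 2.**

(a) *If $n\ge4$ and some 2-colouring of $[m]^{(2)}$ has no monochromatic $(n-1)$-set, then $L^{(2)}(n)>2^m$.*

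(b) *If $n\ge k\ge3$, then $L^{(k)}(2n+2k-4)>2^{L^{(k-1)}(n)-1}$.*

Since $2n+2k-4<4n+k$, part (b) strengthens the recursion of [7]. Theorem 1 produces lexicographic sets and Theorem 2 excludes all canonical sets, so we never need the classification of canonical orderings.

### What is new

The outline of the upper bound is due to [7]. It suffices to make certain comparisons inside $(k+2)$-sets constant. Ramsey's theorem would do this at the cost of $k+1$ exponentials. One exponential is saved by carrying a monotonicity property through the Erdős–Rado argument down to pairs. The lower bound, as in [7], uses the stepping-up method of Erdős, Hajnal and Rado [2]. Within this outline we replace the three longest arguments.

1. **Preserving monotonicity (Lemma 5).** In [7, Lemma 3.3] this needs a purpose-built selection process, with four invariants and an extremal choice in each round. We show that ordinary end-homogeneity suffices once logarithms of thresholds and of distances are added to the colouring. The verification is the single chain of inequalities (3).
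2. **From local to global (Lemma 7).** One explicit path between two $k$-sets replaces the induction and case analysis of [7, Lemmas 3.6 and 3.7].
3. **Stepping up (Theorem 2(b)).** Cutting a canonical set into two halves replaces the impeded sets, the parity rule and the separate cases $k=3$ and $k\ge4$ of [7, §2.3].

Lemmas 3 and 6 and Theorem 2(a) are streamlined versions of arguments in [7].

## 2. The upper bound

Fix $k\ge2$ and an ordering $\prec$ of $[N]^{(k)}$. All constants depend only on $k$. Juxtaposition, as in $Sy$ or $Zyz$, denotes a union whose parts are listed in increasing order.

### 2.1. Signs and bits

*Signs* compare $k$-sets that differ in one coordinate. For a $(k+1)$-set $T=(t_1,\dots,t_{k+1})$ and $p\in[k]$, let
$$\varepsilon_p(T)=+1\quad\text{if}\quad T\setminus\{t_{p+1}\}\prec T\setminus\{t_p\},$$
and let $\varepsilon_p(T)=-1$ otherwise. Write $\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$.

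*Bits* compare opposite corners of rectangles. For $p<q$ in $[k]$, a *rectangle* in coordinates $p,q$ consists of four $k$-sets that agree in all other coordinates and realise all combinations of two values in coordinate $p$ and two values in coordinate $q$. Its union is a $(k+2)$-set $S=(s_1,\dots,s_{k+2})$. Its corners are obtained from $S$ by deleting one of $s_p,s_{p+1}$ and one of $s_{q+1},s_{q+2}$. The two diagonals give the comparisons
$$
\begin{aligned}
S\setminus\{s_{p+1},s_{q+1}\}&\prec S\setminus\{s_p,s_{q+2}\},\\
S\setminus\{s_{p+1},s_{q+2}\}&\prec S\setminus\{s_p,s_{q+1}\}.
\end{aligned}\tag{1}
$$
The truth value of each is a function $b:[N]^{(k+2)}\to\{0,1\}$, which we call a *bit of index $p$*. There are $K=k(k-1)$ bits in total.

Let $V\subseteq[N]$ and $2\le i\le k+2$.

- $V$ is *homogeneous* if $\varepsilon$ is constant on $V^{(k+1)}$ and every bit is constant on $V^{(k+2)}$.
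- $V$ is *$i$-regular* if, on subsets of $V$, every bit depends only on the first $i$ elements and $\varepsilon$ depends only on the first $i-1$ elements.
- A bit $b$ is *$i$-monotone on $V$* if $b(S)$, for $S\in V^{(k+2)}$, changes at most once when $s_i$ increases through $V$ between its neighbours and all other coordinates stay fixed. The direction of the change may depend on the fixed coordinates.

All three properties pass to subsets, and every set is $(k+2)$-regular.

**Lemma 3.** *Let $b$ be a bit of index $p$.*

(a) *If $p\ge2$ and $V$ is $p$-regular, then $b$ is $p$-monotone on $V$.*

(b) *If $p=1$ and $\varepsilon$ is constant on $V^{(k+1)}$, then $b$ is $2$-monotone on $V$.*

*Proof.* (a) As $s_p$ increases, the right side of the relevant comparison in (1) is fixed, and the left side changes only in coordinate $p$. Any two positions of the left side are compared by $\varepsilon_p(T)$, where their union $T$ begins with $s_1,\dots,s_{p-1}$. By $p$-regularity this sign is always the same. So the left side moves monotonically in $\prec$ and passes the right side at most once.

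(b) As $s_2$ increases, the left side is fixed, and the right side changes only in coordinate 1. It moves monotonically because $\varepsilon_1$ is constant. ∎

### 2.2. Removing one variable

The following is the classical end-homogeneity lemma of Erdős and Rado [3].

**Lemma 4.** *Let $r,m,Q\ge2$ and $M\ge Q^{m^{r-1}}$. Let $c$ colour the subsets of $[M]$ of sizes $2,\dots,r$ with $Q$ colours. Then there is an $m$-set $Y$ such that $c(Sy)=c(Sz)$ whenever $Syz\subseteq Y$ and $1\le|S|<r$.*

*Proof.* Start with $Y=\varnothing$ and the reservoir $[M]$, and repeat the following $m$ times. Move the least element $x$ of the reservoir to $Y$. Let $j\ge1$ be the number of sets $S\subseteq Y$ with $\max S=x$ and $|S|<r$. The colours $c(Sy)$ for these $S$ split the remaining elements $y$ of the reservoir into at most $Q^j$ classes. Keep a largest class.

A reservoir of size at least $Q^a$, with $a\ge j$, is thus replaced by one of size at least $\lceil(Q^a-1)/Q^j\rceil=Q^{a-j}$. The numbers $j$ sum to $\sum_{s=1}^{r-1}\binom ms\le m^{r-1}$, so the reservoir never becomes empty. ∎

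The next lemma is the main step. A bit that is monotone in its last relevant variable is decided by comparing a distance with a threshold. We make the thresholds equal up to a factor of two, while the distances shrink by more than a factor of two at each step.

**Lemma 5.** *There is a constant $D$ with the following property. Let $3\le i\le k+2$ and $m\ge2$, and let $V$ be $i$-regular with $|V|\ge m^{Dm^{i-1}}+k$. Then $V$ has an $(i-1)$-regular subset $V'$ of size $m-1$ such that every bit that is $i$-monotone on $V$ is $(i-1)$-monotone on $V'$.*

*Proof.* Put $M=m^{Dm^{i-1}}$ and relabel $V$ increasingly as $1,2,\dots,|V|$. At least $k$ elements of $V$ lie above $M$ and can be used to complete sets to size $k+1$ or $k+2$. By $i$-regularity, we may therefore regard each bit as a function on $[M]^{(i)}$, and $\varepsilon$ as a function on $[M]^{(i-1)}$.

Suppose that $b$ is $i$-monotone on $V$. For each $R\in[M]^{(i-1)}$ there are then a value $a_b(R)\in\{0,1\}$ and a threshold $\tau_b(R)\in[M]$ such that, for $\max R<z\le M$,
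$$b(Rz)=a_b(R)\iff z-\max R\ge\tau_b(R).\tag{2}$$
Colour the subsets of $[M]$ as follows.

- An $i$-set is coloured by the values of all bits.
- An $(i-1)$-set $R$ is coloured by $\varepsilon(R)$, together with $a_b(R)$ and $\lfloor\log_2\tau_b(R)\rfloor$ for every $i$-monotone bit $b$.
- A pair $xy$ is coloured by $\lfloor\log_2(y-x)\rfloor$.

If $i=3$, the colour of a pair records both kinds of data. Sets of other sizes get a fixed colour. Colour names can be reused for different sizes, so the number of colours needed is at most
$$2^{k+K}(1+\log_2M)^{K+1}\le2^{k+K}(Dm^{k+2})^{K+1}\le m^D.$$
The last inequality holds for all $m\ge2$ once the integer $D$ is large enough. Lemma 4, with $r=i$ and $Q=m^D$, gives an $m$-set $Y$. The first two parts of the colouring show that $Y$ is $(i-1)$-regular. Put $z=\max Y$ and $V'=Y\setminus\{z\}$.

Fix an $i$-monotone bit $b$ and an $(i-2)$-set $Z\subseteq V'$. The value $a=a_b(Zy)$ is the same for all $y\in V'$ above $Z$. Let $x<y$ be two elements of $V'$ above $Z$. Since $Zx$ and $Zy$ have the same colour, $\tau_b(Zx)<2\tau_b(Zy)$. Since $xy$ and $xz$ have the same colour, $z-x<2(y-x)$, that is, $2(z-y)<z-x$. Hence, if $b(Zyz)=a$, then (2) gives
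$$\tau_b(Zx)<2\tau_b(Zy)\le2(z-y)<z-x,\tag{3}$$
and so $b(Zxz)=a$.

Thus $b(Zyz)$ changes at most once as $y$ increases through $V'$. By the choice of $Y$, it is the value of $b$ on every $(k+2)$-subset of $V'$ beginning with $Zy$. So $b$ is $(i-1)$-monotone on $V'$. ∎

### 2.3. The last two variables

The last two variables can be removed at polynomial cost. We use the standard chain–antichain argument [6]; compare [7, Lemmas 3.1 and 3.2].

**Lemma 6.** *There is a constant $C'$ with the following property. If $V$ is $2$-regular, every bit of index at least $2$ is $2$-monotone on $V$, and $|V|\ge C'm^{K+1}$, then $V$ contains a homogeneous $m$-set.*

*Proof.* We first prove a claim: *if $h:U^{(2)}\to\{0,\dots,j\}$ is nondecreasing in its second variable and $|U|\ge s^{j+1}$, then $h$ is constant on the pairs of some $s$-subset of $U$.*

This is trivial for $j=0$. For $j\ge1$, call $x_1<\dots<x_\ell$ a chain if $h=j$ on its consecutive pairs. Then $h=j$ on all its pairs, so we may assume that every chain has fewer than $s$ elements. Label each point by the size of the longest chain starting there. At least $s^j$ points share a label, and no pair of them has value $j$. The claim follows by induction on $j$.

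On $V$, the vector $\varepsilon$ depends only on the first element. By pigeonhole, it is constant on some $U_0\subseteq V$ with $|U_0|\ge2^{-k}|V|$. By Lemma 3(b), all bits are now $2$-monotone on $U_0$. Delete the last $k$ elements of $U_0$ to obtain $U$. Each bit can then be regarded as a function $b(xy)$ on $U^{(2)}$ that changes at most once as $y$ increases.

Let $z=\max U$, and let $B(xy)$ be the set of bits $b$ with $b(xy)=b(xz)$. For fixed $x$, the sets $B(xy)$ increase under inclusion as $y$ increases. If $C'$ is large enough, the claim applied to $h(xy)=|B(xy)|$ gives a set $W\subseteq U$ of size $2^Km$ on which $|B(xy)|$ is constant.

On $W$, the set $B(xy)$ therefore depends only on $x$, and hence so does the vector of all values $b(xy)$. This vector has at most $2^K$ possible values, so pigeonhole gives a homogeneous $m$-set. ∎

### 2.4. From homogeneous to lexicographic

**Lemma 7.** *For $n\ge2$, every homogeneous set of size $k(n+1)$ contains a lexicographic $n$-set.*

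*Proof.* Relabel the set increasingly as $H=[k(n+1)]$, and let $(\varepsilon_1,\dots,\varepsilon_k)$ be the constant value of $\varepsilon$. Let $e_1,\dots,e_k$ be the unit vectors, and put $u=(2,5,\dots,3k-1)$. Say that $p$ *dominates* $q$ if
$$u+\varepsilon_qe_q\prec u+\varepsilon_pe_p.$$
This linearly orders $[k]$. Let $\sigma$ list the coordinates from most to least dominant.

*Local rule.* Let $v,w\in H^{(k)}$ satisfy $\varepsilon_pv_p<\varepsilon_pw_p$. Suppose that they either differ only in coordinate $p$, or are opposite corners of a rectangle whose coordinates are $p$ and some $q$ dominated by $p$. Then $v\prec w$.

The first case is the definition of $\varepsilon_p$. In the second case, since the bits are constant, it suffices to check one rectangle in these two coordinates. The rule holds for the rectangle
$$u\prec u+\varepsilon_qe_q\prec u+\varepsilon_pe_p\prec u+\varepsilon_pe_p+\varepsilon_qe_q.$$

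We show that $X=\{k,2k,\dots,nk\}$ is lexicographic with respect to $\varepsilon$ and $\sigma$. Let $x,y\in X^{(k)}$ differ in exactly $d\ge1$ coordinates, and let $p$ be the most dominant of these. Assuming $\varepsilon_px_p<\varepsilon_py_p$, we must show that $x\prec y$.

Turn $x$ into $y$ one coordinate at a time. First lower the coordinates that are too large, from left to right. Then raise those that are too small, from right to left. All intermediate tuples are increasing, so we obtain a path $x=v^0,v^1,\dots,v^d=y$ in $X^{(k)}$. Perturb it so that coordinate $p$ advances at every step:
$$
w^j=\begin{cases}v^j+j\,\varepsilon_pe_p&\text{if }v^j_p=x_p,\\ v^j-(d-j)\,\varepsilon_pe_p&\text{if }v^j_p=y_p.\end{cases}
$$
Then $w^0=x$ and $w^d=y$. Every shift has absolute value at most $d-1<k$, and shifting one coordinate of a member of $X^{(k)}$ by less than $k$ leaves an increasing tuple in $H$.

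At the step where $v_p$ changes, $w$ changes only in coordinate $p$, and $\varepsilon_pw_p$ increases by at least $k-(d-1)>0$. At any other step, $\varepsilon_pw_p$ increases by 1, and exactly one other coordinate changes, which is dominated by $p$. In that case $w^j$ and $w^{j+1}$ are opposite corners of a rectangle, because the other two corners also arise from $v^j$ and $v^{j+1}$ by shifting coordinate $p$ by less than $k$. The local rule now gives
$$x=w^0\prec w^1\prec\dots\prec w^d=y.$$
∎

### 2.5. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. Define
$$N_2=\big\lceil C'\,(k(n+1))^{K+1}\big\rceil,\qquad N_i=(N_{i-1}+1)^{D(N_{i-1}+1)^{i-1}}+k\quad(3\le i\le k+2).$$
Suppose that $N\ge N_{k+2}$. Starting from $V_{k+2}=[N_{k+2}]$, apply Lemma 5 a total of $k$ times. This gives sets
$$V_{k+2}\supseteq V_{k+1}\supseteq\dots\supseteq V_2,$$
where $V_i$ is $i$-regular and has size $N_i$.

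A bit of index $p\ge2$ is $p$-monotone on $V_p$ by Lemma 3(a). By the property guaranteed in Lemma 5, it is then $i$-monotone on $V_i$ for all $2\le i\le p$. So Lemma 6 applies to $V_2$ and gives a homogeneous set of size $k(n+1)$. Lemma 7 gives a lexicographic $n$-set.

It remains to estimate $N_{k+2}$. Since $2K+2<2k^2$, we have
$$\log_2N_3=O(n^{2K+2}\log n)=O(n^{2k^2}).$$
For $i\ge4$ we have $\log_2N_i\le N_{i-1}^{O(1)}$. As $t_j(x)^a\le t_j(ax)$ for positive integers $j,a,x$, induction gives $N_i\le t_{i-2}(O(n^{2k^2}))$ for $3\le i\le k+2$. The case $i=k+2$ is the theorem. ∎

## 3. The lower bound

Identify $[2^m]$ with $\{0,1\}^m$ in lexicographic order. For distinct $x,y$, let $\delta(x,y)\in[m]$ be the first position in which they differ. For $x<y<z$ we have the standard facts
$$\delta(x,y)\ne\delta(y,z),\qquad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.$$
Call the triple *right* if $\delta(x,y)<\delta(y,z)$, and *left* otherwise. A *comb* is a set of at least three elements whose triples are all right or all left.

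List a comb as $z_1,\dots,z_s$, in increasing order if it is right and in decreasing order if it is left. In both cases the facts above give numbers $d_1<\dots<d_{s-1}$ with
$$\delta(z_i,z_j)=d_i\qquad(i<j).\tag{4}$$
We call $\{d_1,\dots,d_{s-1}\}$ the *level set* of the comb.

### Proof of Theorem 2(a)

This is a compact form of the construction in [7, §2.2]. Let $g:[m]^{(2)}\to\{\pm1\}$ have no monochromatic $(n-1)$-set. Write $x(j)$ for the $j$th digit of $x$. Give a pair $\{x,y\}$ with $\delta(x,y)=d$ the key
$$\Big(d,\ \big(g(d,j)\,(x(j)+y(j))\big)_{j=d+1}^{m}\Big).$$
Order the pairs lexicographically by their keys, breaking ties arbitrarily.

Among the three pairs in a triple $x<y<z$, the last is $\{y,z\}$ if the triple is right and $\{x,y\}$ if it is left. A canonical $n$-set must therefore be a comb. List it as $z_1,\dots,z_n$, as in (4).

For $i<j<n$, the keys of $\{z_i,z_j\}$ and $\{z_i,z_n\}$ both start with $d_i$, and they first differ in the entry indexed by $d_j$. In that position the digits of $z_j,z_n$ are $0,1$ in a right comb and $1,0$ in a left comb. Thus $\{z_i,z_j\}\prec\{z_i,z_n\}$ is equivalent to $g(d_i,d_j)=+1$ in a right comb, and to $g(d_i,d_j)=-1$ in a left comb.

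By canonicity, this comparison does not depend on $i$ and $j$. So $\{d_1,\dots,d_{n-1}\}$ is monochromatic, a contradiction. ∎

### Proof of Theorem 2(b)

Let $m=L^{(k-1)}(n)-1$, and let $\prec'$ be an ordering of $[m]^{(k-1)}$ with no canonical $n$-set. Order the $k$-subsets of $\{0,1\}^m$ in two consecutive blocks, according to whether their three smallest elements form a left or a right triple. Within each block, put the non-combs first, and then list the combs in the $\prec'$-order of their level sets. Break all remaining ties arbitrarily.

Suppose that $Z$ is canonical and $|Z|=2(n+k-2)$. Split $Z$ into its lower and upper halves. By canonicity, all comparisons between a $k$-subset of the lower half and a $k$-subset of the upper half have the same outcome. So all $k$-subsets of one half precede all $k$-subsets of the other. If one of the earlier sets lies in the second block, then all the later sets do. Hence **one of the halves has all its $k$-subsets in a single block**.

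The first $n+1$ elements of this half form a comb, because each of their triples can be completed to a $k$-set by the last $k-3$ elements of the half. List this comb as $z_1,\dots,z_{n+1}$, with levels $d_1<\dots<d_n$ as in (4). For $I\in[n]^{(k-1)}$, the set
$$z_I=\{z_i:i\in I\}\cup\{z_{n+1}\}$$
is a comb with level set $d_I=\{d_i:i\in I\}$. All the sets $z_I$ lie in one block, so
$$d_I\prec'd_J\iff z_I\prec z_J.\tag{5}$$

Let $\varphi$ be an increasing bijection between two subsets of $[n]$. The map that sends $z_i$ to $z_{\varphi(i)}$ and fixes $z_{n+1}$ is an increasing bijection between subsets of $Z$, so it preserves $\prec$. By (5), the map $d_i\mapsto d_{\varphi(i)}$ preserves $\prec'$. Thus $\{d_1,\dots,d_n\}$ is canonical for $\prec'$, a contradiction. ∎
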